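\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\bk}{\bm{k}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\br}{\bm{r}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bP}{\bm{P}}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{The anisotropy of a polaron in a dipolar Fermi gas beyond the Hartree-Fock approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondipolar impurity in a polarized dipolar Fermi gas forms a polaron whose effective mass depends on the direction of motion. The existing theory describes the medium by its Hartree-Fock dispersion and finds the polaron heavier along the dipoles. It omits the dipolar interaction between excited particles and holes, which is of the same order as the Fermi surface deformation. We include all terms of first order in the dipole-dipole interaction and obtain the effective mass and the momentum drag parameter analytically, to second order in the scattering length and for any mass ratio. At this order the polaron is always heavier perpendicular to the dipoles. For equal masses the anisotropy coefficient is $13\pi^2/64-17/8-(2/3)\ln2$, which is opposite in sign to the Hartree-Fock value $5\pi^2/192-1/6$ and $6.4$ times as large. For an infinitely heavy impurity we also obtain the friction tensor to all orders in the scattering length, from weak attraction to unitarity. Its anisotropy changes sign in between, and at unitarity it is exactly twice the Hartree-Fock value.
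\end{abstract}

\maketitle

\section{Introduction}

Since the work of Landau and Pekar on electrons in ionic crystals \cite{LP}, the effective mass has been the basic measure of how a medium dresses a moving particle. Ultracold atoms allow this problem to be studied with tunable interactions. Fermi polarons have been observed by radio-frequency spectroscopy \cite{Schirotzek,Kohstall}, and their dispersion at finite momentum is under active study \cite{Hennebichler}. When the medium is an ideal Fermi gas, the variational state of Chevy \cite{Chevy} works well up to unitarity, and the weak-coupling dispersion is known in closed form \cite{Bishop,TC}.

A polarized dipolar Fermi gas is an interacting and anisotropic medium. The exchange part of the dipole-dipole interaction (DDI) stretches the Fermi surface along the dipoles \cite{Miyakawa}, as observed in erbium \cite{Aikawa} and in polar molecules \cite{Biswas}. The DDI also acts between particles and holes. This second effect governs zero sound and the softening of density waves perpendicular to the dipoles \cite{Chan,Ronen}.

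The polaron in this medium was studied by Nishimura, Nakano, Iida, Tajima, Miyakawa, and Yabu \cite{Nishimura}. They replaced the medium by independent fermions with a Hartree-Fock (HF) dispersion and applied the Chevy ansatz. For equal masses at unitarity they found that the DDI lowers the transverse mass $M_t$ and changes the longitudinal mass $M_z$ little, so that $M_z>M_t$. Later work has treated two impurities in this medium \cite{Nakano} and a static dipolar impurity in an ideal Fermi gas \cite{Dizer}. To our knowledge, the particle-hole ({\it p-h}) interaction has not been included in the polaron mass. There is reason to expect that it matters, since in a dipolar Bose condensate, where the DDI enters through the density modes, it is the transverse mass that grows \cite{Kain,Ardila,Volosniev}.

In this paper we calculate the anisotropy completely to first order in the DDI. The structure of this order is the same as in the electron gas \cite{Holas}, but for the DDI we find that the exchange vertex correction to the dynamic response reduces to elementary functions. This gives the leading mass anisotropy for every mass ratio and shows that $M_t>M_z$ at weak coupling. To reach unitarity with the same control, we also calculate the friction tensor of a heavy impurity.

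Section \ref{sec2} gives the Hamiltonian, the constraints that hold at any scattering length, and the density response of the medium. Section \ref{sec3} presents the effective mass, the drag parameter, and the friction. Section \ref{sec4} contains a summary and states what remains open. The integrals are evaluated in the appendices. We set $\hbar=1$ and write $\int_{\bq}=\int d^3q/(2\pi)^3$.

\section{Formalism}\label{sec2}

In this section we show that one coefficient fixes the anisotropy at first order in the DDI, and we derive the response function needed to calculate it.

\subsection{Full Hamiltonian}

The model is that of Ref.\ \cite{Nishimura}. Single-component fermions of mass $m$ and density $n_f=k_F^3/6\pi^2$ are in the normal state at zero temperature, with dipole moments $d$ along the $z$ axis. An impurity of mass $M$ is at $\bm X$:
\begin{align}
H&=H_d-\frac{\nabla_X^2}{2M}+g_0\,\psi^\dagger(\bm X)\psi(\bm X),\\
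H_d&=\int d^3r\,\psi^\dagger\frac{-\nabla^2}{2m}\psi
+\frac12\int d^3r\,d^3r'\,\psi^\dagger(\br')\psi^\dagger(\br)V(\br-\br')\psi(\br)\psi(\br').
\end{align}
The Fourier transform of the DDI is
\begin{equation}
\tilde V(\bq)=vP_2(\hat q_z),\qquad v=8\pi d^2/3,
\end{equation}
where $P_2$ is the Legendre polynomial. The uniform Hartree term is a constant and is dropped. The scattering length $a$ enters through $g_0^{-1}=g^{-1}-\int_{\bq}2m_r/q^2$, with $g=2\pi a/m_r$ and $m_r=mM/(m+M)$.

With the density of states $N_F=mk_F/2\pi^2$, our expansion parameter is
\begin{equation}
\lambda=vN_F=\frac{4md^2k_F}{3\pi}\simeq1.654\,C_{dd},
\end{equation}
where $C_{dd}=md^2n_f^{1/3}$ is the coupling used in Ref.\ \cite{Nishimura}.

\subsection{LLP transformation and symmetry}

After the Lee-Low-Pines (LLP) transformation \cite{LLP}, the Hamiltonian at total momentum $\bP$ is
\begin{equation}
H(\bP)=H_d+\frac{(\bP-\hat{\bP})^2}{2M}+g_0\,\psi^\dagger(0)\psi(0),
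\end{equation}
where $\hat{\bP}$ is the momentum of the fermions. The effective masses and drag parameters are defined at small $\bP$ by
\begin{equation}
E(\bP)\simeq E(0)+\frac{P_t^2}{2M_t}+\frac{P_z^2}{2M_z},\qquad
\langle\hat P_i\rangle\simeq\eta_iP_i\quad(i=t,z).
\end{equation}
The Hellmann-Feynman theorem, $\partial E/\partial\bP=(\bP-\langle\hat{\bP}\rangle)/M$, gives the familiar identity
\begin{equation}
\eta_i=1-M/M_i .\label{ward}
\end{equation}
The two quantities therefore carry the same information.

At $\lambda=0$ the system is rotationally invariant, and the DDI is linear in the traceless tensor $\hat z_i\hat z_j-\delta_{ij}/3$. The first-order shift of a scalar, such as $E(0)$, must then vanish, and that of a symmetric second-rank tensor must be proportional to this tensor. Hence, at any scattering length,
\begin{equation}
\eta_z=\eta_0\Big(1+\frac25R\lambda\Big)+O(\lambda^2),\qquad
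\eta_t=\eta_0\Big(1-\frac15R\lambda\Big)+O(\lambda^2),\label{defR}
\end{equation}
where $\eta_0$ is the value without the DDI. For weak DDI the longitudinal shift is twice the transverse one and of opposite sign. It remains to find the coefficient $R$.

\subsection{Density response of dipolar Fermi gas}\label{resp}

From here on we set $m=k_F=1$. We need three functions that arise from integrals over the Fermi sphere (Appendix \ref{appA}):
\begin{align}
\ell(x)&=\frac12\left[x+(1-x^2)\Lambda(x)\right],\qquad
\Lambda(x)\equiv\frac12\ln\left|\frac{1+x}{1-x}\right|,\label{ell}\\
\tau(x)&=\frac{1}{8x^2}\left[x(1+x^2)-(1-x^2)^2\Lambda(x)\right],\label{tau}\\
\sigma(x)&=\frac1{48}\left[3x^2+8-\frac3{x^2}+\frac{3(1-x^2)^3}{x^3}\Lambda(x)\right].\label{sig}
\end{align}
The last one gives the known first-order self-energy \cite{Chan,Krieg}. Since $\sigma(1)=1/6$, the self-energy and the change of the distribution $n_{\bk}=\theta(1-k)$ are
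\begin{equation}
\Sigma_{\bk}=-\lambda\sigma(k)P_2(\hat k_z),\qquad
\delta n_{\bk}=\frac\lambda6P_2(\hat k_z)\,\delta(k-1).
\end{equation}

The density response function is related to the dynamic structure factor by
\begin{equation}
\chi(\bq,\zeta)=\int_0^\infty d\omega\,S(\bq,\omega)\left[\frac1{\zeta-\omega}-\frac1{\zeta+\omega}\right].
\end{equation}
Let $\bk=\bp+\bq$, $\omega_{\bp}=(k^2-p^2)/2$, $\nu_{\bp}=n_{\bp}-n_{\bk}$, and $D_{\bp}=\zeta-\omega_{\bp}$. The sum of all diagrams through first order is
\begin{equation}
\chi=\int_{\bp}\frac{\nu_{\bp}+\delta\nu_{\bp}}{D_{\bp}}
+\int_{\bp}\frac{\nu_{\bp}(\Sigma_{\bk}-\Sigma_{\bp})}{D_{\bp}^2}
+\int_{\bp}\int_{\bp'}\nu_{\bp}\nu_{\bp'}
\frac{\tilde V(\bq)-\tilde V(\bp-\bp')}{D_{\bp}D_{\bp'}} .\label{chi}
\end{equation}
The effective Hamiltonian of Ref.\ \cite{Nishimura} generates the first two terms, and we refer to this truncation as the HF approximation. The third term is the {\it p-h} interaction. It is required by the $f$-sum rule. Indeed, $\Sigma_{\bk}-\Sigma_{\bp}=\int_{\bp'}\nu_{\bp'}\tilde V(\bp-\bp')$ and $\int_{\bp}\nu_{\bp}=0$, so the $\zeta^{-2}$ parts of the second and third terms cancel each other.

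By symmetry the first-order part of $\chi$ is proportional to $P_2(\hat q_z)$, so it suffices to evaluate it for $\bq$ along the dipoles. We denote components along $\bq$ by $\parallel$ and put $\bs=\bp-\bp'$. Partial fractions turn the third term of Eq.\ (\ref{chi}) into $\int_{\bp}\nu_{\bp}\Gamma_{\bp}/D_{\bp}$, with the principal-value integral
\begin{equation}
\Gamma_{\bp}=2\int_{\bp'}\nu_{\bp'}\frac{\tilde V(\bq)-\tilde V(\bs)}{q\,s_\parallel}
=\frac{3v}{q}\int_{\bp'}\nu_{\bp'}\left(\frac1{s_\parallel}-\frac{s_\parallel}{s^2}\right).
\end{equation}
The energy denominator has cancelled in the part containing $1/s^2$. Each piece is now an integral over a single Fermi sphere, and
\begin{equation}
\Gamma_{\bp}=\frac{3\lambda}{q}\left[Y(\bp)-Y(\bk)\right],\qquad
Y(\bk)=\ell(k_\parallel)-\frac{k_\parallel}{k}\tau(k).\label{Gamma}
\end{equation}

We read off $S$ from the poles with $\omega_{\bp}>0$. For any smooth function $h$, and with $f_{\bp}=n_{\bp}(1-n_{\bk})$,
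\begin{equation}
\int_0^\infty d\omega\,S(\bq,\omega)h(\omega)=\int_{\bp}f_{\bp}h
+\lambda P_2(\hat q_z)\left(W_{\rm fs}+W_{\rm se}+W_{\rm ph}\right)+O(\lambda^2),\label{S}
\end{equation}
where $h$ and $h'$ are evaluated at $\omega_{\bp}$ and
\begin{align}
W_{\rm fs}&=\frac16\int_{\bp}\left[\delta(p-1)(1-n_{\bk})P_2(\hat p_\parallel)-n_{\bp}\,\delta(k-1)P_2(\hat k_\parallel)\right]h,\\
W_{\rm se}&=-\int_{\bp}f_{\bp}\left[\sigma(k)P_2(\hat k_\parallel)-\sigma(p)P_2(\hat p_\parallel)\right]h',\\
W_{\rm ph}&=\frac3q\int_{\bp}f_{\bp}\left[Y(\bp)-Y(\bk)\right]h .
\end{align}
These are the contributions of the Fermi surface deformation, the self-energy, and the {\it p-h} interaction, respectively.

\section{Polaron properties}\label{sec3}

We first treat a mobile impurity to order $a^2$, and then a heavy impurity to all orders in $a$.

\subsection{Weak-coupling expansion}

Second-order perturbation theory in the impurity coupling gives
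\begin{equation}
E(\bP)=\frac{P^2}{2M}+n_fg-g^2\int_{\bq}\left[\int_0^\infty
\frac{S(\bq,\omega)\,d\omega}{\omega+q^2/2M-\bP\cdot\bq/M}-\frac{2m_rn_f}{q^2}\right].
\end{equation}
The damping of the polaron starts at order $P^4$ \cite{TC} and does not affect the mass. Expanding to order $P^2$ and using Eq.\ (\ref{ward}), we obtain
\begin{equation}
\eta_i=\frac{2g^2}{M}\int_{\bq}q_i^2\int_0^\infty d\omega\,\frac{S(\bq,\omega)}{(\omega+q^2/2M)^3}.\label{eta}
\end{equation}
We insert Eq.\ (\ref{S}) with $h=(\omega+q^2/2M)^{-3}$. The angular averages $\langle\hat q_z^2P_2\rangle=2/15$ and $\langle\hat q_x^2P_2\rangle=-1/15$ reproduce the form (\ref{defR}).

Appendix \ref{appB} reduces the remaining integrals to one dimension. To state the result, let
\begin{equation}
\kappa=\frac{M-m}{M+m},\qquad \Delta=1-\kappa^2x^2,\qquad L(x)=\int_0^x\ell(u)\,du,
\end{equation}
and, for $0<x<1$,
\begin{equation}
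A_+=\int_1^{1/x}\frac{\sigma(u)}{u}du,\quad A_-=\int_x^1\frac{\sigma(u)}{u}du,\quad
B_+=\int_1^{1/x}\tau(u)\,du,\quad B_-=\int_x^1\tau(u)\,du .
\end{equation}
All of these are elementary functions (Appendix \ref{appA}). To leading order in $a$,
\begin{equation}
\eta_0=\frac{4(k_Fa)^2}{3\pi^2}(1-\kappa)J_0,\qquad
R=R_{\rm HF}+\frac{J_{\rm ph}}{J_0},\qquad
R_{\rm HF}=-\frac16+\frac{J_{\rm se}}{J_0},\label{R}
\end{equation}
where
\begin{align}
J_0&=\int_0^1\frac{1+\kappa x^2}{\Delta^2}\,dx=\frac1{2\kappa(1-\kappa)}-\frac{1-\kappa}{2\kappa^2}\Lambda(\kappa),\label{J0}\\
J_{\rm se}&=2(1+\kappa)\int_0^1\frac{x^2\,dx}{(1-x^2)^2\Delta^2}
\left[3(A_+-x^2A_-)-\frac{4(1-\kappa^2)x^2}{\Delta}(A_+-A_-)\right],\label{Jse}\\
J_{\rm ph}&=6\int_0^1\frac{dx}{\Delta^2}
\left[\frac{x^2(B_++\kappa B_-)}{1-x^2}-x^2L(1/x)-\kappa L(x)\right].\label{Jph}
\end{align}
The value of $\eta_0$ is the known one for an ideal medium \cite{Bishop,TC}. The Chevy ansatz is exact at order $a^2$ for a medium of independent fermions. Thus $R_{\rm HF}$ is the weak-coupling limit of the scheme of Ref.\ \cite{Nishimura}, with the HF dispersion itself in place of the fitted one used there.

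\subsection{Effective mass and momentum drag parameter}

For equal masses $J_0=1$, and Appendix \ref{appC} gives
\begin{equation}
R_{\rm HF}=\frac{5\pi^2}{192}-\frac16\simeq0.0904,\qquad
R=\frac{13\pi^2}{64}-\frac{17}{8}-\frac23\ln2\simeq-0.5823 .\label{Req}
\end{equation}
To order $a^2$ and first order in the DDI, the effective masses are therefore
\begin{align}
\frac{M_z}{M}-1&=\eta_z=\frac{4(k_Fa)^2}{3\pi^2}\left(1-0.385\,C_{dd}\right),\\
\frac{M_t}{M}-1&=\eta_t=\frac{4(k_Fa)^2}{3\pi^2}\left(1+0.193\,C_{dd}\right).
\end{align}

The HF approximation gives $(\eta_z-\eta_t)/\eta_0=+0.090\,C_{dd}$. This is close to the value of about $+0.10\,C_{dd}$ implied by Table IV of Ref.\ \cite{Nishimura} at unitarity. The complete weak-coupling result is $-0.578\,C_{dd}$. The omitted term thus reverses the anisotropy and increases its magnitude by a factor of $6.4$.

\begin{table}[ht]
\begin{tabular}{lccc}\hline\hline
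 & $M/m\to0$ & $M=m$ & $M/m\to\infty$\\ \hline
$R_{\rm HF}$ & $-1/6$ & $0.0904$ & $11/24$\\
$R$ & $\ 2\ln2-43/24\simeq-0.405\ $ & $-0.5823$ & $\ 5/24-2\ln2\simeq-1.178\ $\\ \hline\hline
\end{tabular}
\caption{The anisotropy coefficient at weak coupling. The limits of the mass ratio are taken after the expansion in $a$ and $\lambda$.}
\label{tab}
\end{table}

Table \ref{tab} also lists the light and heavy limits. The HF coefficient changes sign with the mass ratio, but the complete coefficient does not. We prove in Appendix \ref{appD} that $R<0$ for all $-1<\kappa<1$. Hence, at order $a^2\lambda$,
\begin{equation}
M_t>M_z\quad\mbox{and}\quad\eta_t>\eta_z\qquad\mbox{for every mass ratio.}\label{order}
\end{equation}

The reason is that $\tilde V(\bq)$ is attractive for $\bq$ perpendicular to the dipoles. Density fluctuations in those directions are enhanced, and by Eq.\ (\ref{eta}) they are the ones that dress transverse motion. For equal masses the direct part of the {\it p-h} interaction contributes $-0.708$ to $R$ and the exchange part $+0.035$. The ordering (\ref{order}) is the same as in a dipolar condensate \cite{Ardila,Volosniev}.

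\subsection{Friction coefficient}

For $M\to\infty$ the impurity is a static scatterer, and its coupling can be treated to all orders. We consider $a^{-1}\le0$ and write the phase shift as
\begin{equation}
\cot\delta_k=b/k,\qquad b=-1/(k_Fa)\ge0,\qquad\delta_F\equiv\delta_{k=1}.
\end{equation}
An impurity moved at a small constant velocity $\bm u$ feels the force $-\gamma_iu_i$ along each principal axis. Unlike $\eta_i$, the coefficient $\gamma_i$ describes dissipation.

By the Kubo formula, $\gamma_i$ is the low-frequency slope of the absorptive force-force response. Through first order in the DDI this response is given by time-dependent HF theory around the static solution containing the impurity. The kernel of that theory is Hermitian and independent of frequency. Absorption is therefore given by the golden rule for HF orbitals driven by the self-consistent field. At zero frequency, translational invariance makes this field a rigid displacement of the static one. We can thus use the formula for independent fermions and a rigid scatterer \cite{Agliano,Bonig},
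\begin{equation}
\gamma_i=\pi\int_{\bk}\int_{\bk'}\delta(\xi_{\bk})\,\delta(\xi_{\bk'})\,(k_i-k_i')^2\,|T_{\bk'\bk}|^2 .\label{gam}
\end{equation}
Here $\xi_{\bk}=(k^2-1)/2+\Sigma_{\bk}$, and $T$ is the on-shell $T$-matrix of the impurity together with the HF field of its cloud. The same symmetry argument as before gives
\begin{equation}
\gamma_z=\gamma_0\Big(1+\frac25Q\lambda\Big),\qquad
\gamma_t=\gamma_0\Big(1-\frac15Q\lambda\Big),\qquad
\gamma_0=\frac{2k_F^2}{3\pi}\sin^2\delta_F .
\end{equation}

Suppose first that the field of the cloud is neglected, as in the HF approximation defined above. Then $T=T_0=-2\pi e^{i\delta_F}\sin\delta_F$, since $\Sigma_{\bk}$ averages to zero in the loop integral of the contact $T$-matrix. The Fermi momentum is $1+\lambda P_2/6$ and, because $\sigma'(1)=1/4$, the radial Fermi velocity is $1-\lambda P_2/12$. Equation (\ref{gam}) contains the fourth power of the former divided by the latter, which is $1+3\lambda P_2/4$. Thus $Q_{\rm HF}=3/4$ at every scattering length.

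The field of the cloud is included in Appendix \ref{appE}. The complete coefficient is
\begin{equation}
Q(b)=\frac34+\int_0^1\frac{k^2\,dk}{k^2+b^2}\left[w_0(k)+\pi b\,w_1(k)-b^2w_2(k)\right],\label{Q}
\end{equation}
with
\begin{gather}
w_0=\frac32\left[2-3k^2-3k(1-k^2)\Lambda(k)\right],\qquad w_1=(1-k)^2(1+2k),\nn
w_2=2k^2\ln\frac{1-k^2}{k^2}+\frac{5+3k^2}{2k}\Lambda(k)+\frac12 .
\end{gather}
At unitarity and at weak coupling this becomes
\begin{equation}
Q(0)=\frac32,\qquad Q(\infty)=-\frac1{10}-\frac45\ln2\simeq-0.655 .\label{Qlim}
\end{equation}
At weak coupling the friction, like the mass, is larger perpendicular to the dipoles. By continuity its anisotropy changes sign at a finite negative scattering length. At unitarity,
\begin{equation}
\gamma_z=\frac{2k_F^2}{3\pi}\Big(1+\frac35\lambda\Big),\qquad
\gamma_t=\frac{2k_F^2}{3\pi}\Big(1-\frac3{10}\lambda\Big),
\end{equation}
and the HF approximation accounts for exactly half of the anisotropy.

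The weak-coupling limit provides a check between two independent calculations. On the Fermi surface $k_\parallel=-p_\parallel=q/2\equiv x$, and $\tau(1)=1/4$. Equation (\ref{Gamma}) then gives $\Gamma/\lambda=3/4-3\ell(x)/x$. The weight of the momentum transfer in Eq.\ (\ref{gam}) is $4x^3dx$, so
\begin{equation}
Q(\infty)-Q_{\rm HF}=\frac34-12\int_0^1x^2\ell(x)\,dx=-\frac{17}{20}-\frac45\ln2 .
\end{equation}
This agrees with Eq.\ (\ref{Qlim}), which is derived in real space without using Eq.\ (\ref{Gamma}).

\section{Summary and outlook}\label{sec4}

We have calculated the anisotropy of a polaron in a dipolar Fermi gas, keeping every term of first order in the DDI. Equations (\ref{R})--(\ref{Jph}) give the effective mass and the drag parameter at order $a^2$ for any mass ratio. The transverse mass always exceeds the longitudinal one, and for equal masses this reverses the prediction of the HF description. Equation (\ref{Q}) gives the friction of a heavy impurity from weak attraction to unitarity. In both quantities the {\it p-h} interaction cannot be neglected relative to the deformation of the Fermi surface, however weak the DDI is.

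We have not determined the effective mass of a mobile polaron at unitarity, where only Eqs.\ (\ref{ward}) and (\ref{defR}) apply. The sign change of $Q$ shows that a weak-coupling sign cannot simply be extrapolated to that point. The ordering found there in Ref.\ \cite{Nishimura} may therefore survive, but establishing it requires a calculation that includes the {\it p-h} interaction. Another open problem is the behavior near the collapse of the medium, where higher orders in $\lambda$ are needed.

\appendix

\section{Integrals over the Fermi sphere}\label{appA}

With $\bs=\bk-\bp'$ and $p'<1$, the functions of Sec.\ \ref{resp} are defined by
\begin{equation}
\int_{\bp'}\frac1{s_\parallel}=N_F\ell(k_\parallel),\qquad
\int_{\bp'}\frac{\bs}{s^2}=N_F\tau(k)\hat{\bk},\qquad
\int_{\bp'}P_2(\hat s_z)=N_F\sigma(k)P_2(\hat k_z).
\end{equation}
Slicing the sphere perpendicular to $\bq$ gives the principal value $\ell(x)=\frac14\int_{-1}^1du\,(1-u^2)/(x-u)$. For the other two we use polar coordinates centered at $\bk$, with $c=\hat{\bs}\cdot\hat{\bk}$. The surface of the sphere is at $s=kc\pm w$, where $w=(1-k^2+k^2c^2)^{1/2}$. Integration over $s$ gives
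\begin{equation}
\tau=k\int_{c_0}^1c^2w\,dc,\qquad
\sigma=\frac13\int_{c_0}^1P_2(c)\,w\,(3k^2c^2+w^2)\,dc,
\end{equation}
with $c_0^2=\max(0,1-k^{-2})$. These integrals yield Eqs.\ (\ref{ell})--(\ref{sig}).

Since $\Lambda(1/x)=\Lambda(x)$, we have $\tau(1/x)=\tau(x)$ and $\sigma(1/x)=1/3-\sigma(x)$. Consequently,
\begin{equation}
A_+=-\frac13\ln x-A_-,\qquad B_+=\int_x^1\frac{\tau(u)}{u^2}\,du .\label{inv}
\end{equation}
The primitives are
\begin{align}
L(x)&=\tfrac16\left[x^2+(3x-x^3)\Lambda+\ln|1-x^2|\right],\nn
\int\tau\,dx&=\tfrac1{24}\left[x^2+(3x^{-1}+6x-x^3)\Lambda+4\ln|1-x^2|\right],\nn
\int\frac\sigma x\,dx&=\tfrac1{48}\left[x^2+x^{-2}+(9x+9x^{-1}-x^3-x^{-3})\Lambda+8\ln|1-x^2|\right].
\end{align}
In particular, $L_1\equiv L(1)=(1+2\ln2)/6$. For $0\le x\le1$, with $c_n=1/(4n^2-1)$ and sums over $n\ge1$,
\begin{gather}
\ell(x)=x-\sum c_nx^{2n+1},\qquad\ell(1/x)=\sum c_nx^{2n-1},\nn
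\tau(x)=\frac x3-\sum\frac{c_nx^{2n+1}}{2n+3},\qquad
\sigma(x)=\frac{x^2}5-\sum\frac{3c_nx^{2n+2}}{(2n+3)(2n+5)} .\label{series}
\end{gather}

\section{Reduction to one-dimensional integrals}\label{appB}

Let $\alpha=k_\parallel$, $y=p_\parallel/k_\parallel$, and $x=p/k$. For $p<1<k$ we have $\alpha>0$, $|y|\le x<1$, and $1<k<1/x$. Moreover,
\begin{gather}
q=\alpha(1-y),\qquad
\hat k_\parallel^2=\frac{\alpha^2}{k^2}=\frac{1-x^2}{1-y^2},\qquad
\hat p_\parallel^2=\frac{y^2}{x^2}\hat k_\parallel^2,\nn
\omega_{\bp}+\frac{q^2}{2M}=\frac{\alpha^2(1-y)(1+\kappa y)}{1+\kappa}.
\end{gather}
Using $dq\,dp_\parallel=\alpha\,d\alpha\,dy$, we find for any axially symmetric $F$ supported in this region
\begin{equation}
\int_0^\infty q^4dq\int_{\bp}hF=\frac{N_F}2(1+\kappa)^3J[F],
\end{equation}
where
\begin{align}
J[F]&=\int_{-1}^1dy\,\frac{1-y}{(1+\kappa y)^3}\int\frac{d\alpha}\alpha\,p_\perp dp_\perp\,F\label{meas1}\\
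&=\int_0^1\frac{x\,dx}{1-x^2}\int_{-x}^xdy\,\frac{1-y}{(1+\kappa y)^3}\int k\,dk\,F .\label{meas2}
\end{align}
The second line follows from $p_\perp dp_\perp\,d\alpha/\alpha=k\,dk\,p\,dp/(k^2-p^2)$ at fixed $y$. The required integrals over $-x<y<x$ are
\begin{gather}
\int\frac{dy}{(1+\kappa y)^3}=\frac{2x}{\Delta^2},\qquad
\int\frac{y\,dy}{(1+\kappa y)^3}=-\frac{2\kappa x^3}{\Delta^2},\nn
\int\frac{dy}{(1+\kappa y)^4}=\frac{2x(3+\kappa^2x^2)}{3\Delta^3},\qquad
\int\frac{y^2dy}{(1+\kappa y)^4}=\frac{2x^3(1+3\kappa^2x^2)}{3\Delta^3}.
\end{gather}
For $F=f_{\bp}$ the $k$ integral is $(1-x^2)/2x^2$. This gives $J_0$ and, with $g=4\pi a/(1+\kappa)$ and $1/M=(1-\kappa)/(1+\kappa)$, the value of $\eta_0$ in Eq.\ (\ref{R}).

In $W_{\rm fs}$ the delta functions fix $k$, and
\begin{equation}
J_{\rm fs}=\frac1{12}\int_{-1}^1dy\,\frac{1-y}{(1+\kappa y)^3}\int_{|y|}^1x\,dx
\left[\frac{3(y^2x^{-4}-1)}{1-y^2}-\frac1{x^2}\right].
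\end{equation}
The first term in the bracket integrates to zero over $x$. The second gives $J_{\rm fs}=-J_0/6$.

In $W_{\rm se}$ we use $h'/h=-3(1+\kappa)(1+y)/[k^2(1-x^2)(1+\kappa y)]$. The $k$ integral produces $A_\pm$, so
\begin{equation}
J_{\rm se}=\frac32(1+\kappa)\int_0^1\frac{x\,dx}{(1-x^2)^2}\int_{-x}^x\frac{dy}{(1+\kappa y)^4}
\left\{(2-3x^2+y^2)A_+-\Big[\frac{3-2x^2}{x^2}y^2-1\Big]A_-\right\}.
\end{equation}
After the $y$ integration,
\begin{equation}
J_{\rm se}=2(1+\kappa)\int_0^1\frac{x^2\,dx}{(1-x^2)^2\Delta^3}
\left[(3-4x^2+\kappa^2x^2)A_++x^2(1-4\kappa^2+3\kappa^2x^2)A_-\right].
\end{equation}
This is Eq.\ (\ref{Jse}), because $\Delta=1-x^2+(1-\kappa^2)x^2$.

The part of $W_{\rm ph}$ containing $\tau$ has $F=3f_{\bp}[\tau(k)/k-y\,\tau(p)/p]/(1-y)$. Its $k$ integral is $3(B_+-yB_-/x^2)/(1-y)$, and the $y$ integral then gives the first term of Eq.\ (\ref{Jph}).

The part containing $\ell$ has $F=3f_{\bp}[\ell(\alpha y)-\ell(\alpha)]/[\alpha(1-y)]$. Here we use Eq.\ (\ref{meas1}) and
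\begin{equation}
\int p_\perp dp_\perp f_{\bp}=\alpha^2\int_{|y|}^1w\,\theta(1-\alpha w)\,dw .
\end{equation}
Integration over $\alpha$ gives
\begin{equation}
J_\ell=3\int_0^1w\,dw\int_{-w}^w\frac{dy}{(1+\kappa y)^3}\left[\frac{L(y/w)}y-L(1/w)\right].
\end{equation}
In the second term we integrate over $y$ and rename $w$ as $x$. In the first we set $y=wx$, use $\int_0^1w\,dw/(1+\kappa xw)^3=1/[2(1+\kappa x)^2]$, and note that $L$ is even. The result is $J_\ell=-6\int_0^1dx\,[x^2L(1/x)+\kappa L(x)]/\Delta^2$, which completes Eq.\ (\ref{Jph}). The direct term $\tilde V(\bq)$ alone contributes $2J_\ell/3$.

\section{Special mass ratios}\label{appC}

Let $\langle f\rangle=\int_0^1f\,dx$. Where single terms diverge as $x^{-2}$ at the origin we take the finite part, since these divergences cancel in every sum below. The series of $\Lambda$ and integration by parts give
\begin{gather}
\langle x^{-2}\rangle=-1,\quad\langle x^{-3}\Lambda\rangle=-\tfrac12,\quad
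\langle x^{-1}\Lambda\rangle=\tfrac{\pi^2}8,\quad\langle x\Lambda\rangle=\tfrac12,\quad
\langle x^3\Lambda\rangle=\tfrac13,\nn
\langle x^{-4}\Lambda^2\rangle=\tfrac{\pi^2}{18}-\tfrac13,\quad
\langle x^{-2}\Lambda^2\rangle=\tfrac{\pi^2}6,\quad
\langle\Lambda^2\rangle=\tfrac{\pi^2}{12},\quad
\langle x^2\Lambda^2\rangle=\tfrac{\pi^2}{36}+\tfrac13 .
\end{gather}

For $\kappa=0$, Eq.\ (\ref{inv}) turns Eq.\ (\ref{Jse}) into
\begin{equation}
J_{\rm se}=\left\langle-\tfrac13U_1'\ln x+U_2'A_-\right\rangle,
\end{equation}
where $U_1=9\Lambda-8x-x/(1-x^2)$ and $U_2=10x-12\Lambda+2x/(1-x^2)$. On integrating by parts, the boundary terms $-1/6$ and $+1/6$ cancel, and
\begin{equation}
J_{\rm se}=\left\langle-\frac83+\frac{3\Lambda}x+10\sigma-\frac{12\sigma\Lambda}x+\frac{2\sigma-1/3}{1-x^2}\right\rangle .
\end{equation}
The table above gives $\langle\sigma\rangle=7/24-3\pi^2/128$ and $\langle\sigma\Lambda/x\rangle=1/48+\pi^2/144$, and the last term equals $-\pi^2/32$. Hence $J_{\rm se}=5\pi^2/192$.

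The two terms of $J_{\rm ph}$, also integrated by parts, are
\begin{align}
6\left\langle\frac{x^2B_+}{1-x^2}\right\rangle&=6\left\langle\frac{(\Lambda-x)\tau}{x^2}\right\rangle=\frac{5\pi^2}{96}-\frac18,\nn
-6\left\langle x^2L(1/x)\right\rangle&=-2L_1-2\left\langle x\,\ell(1/x)\right\rangle=\frac{\pi^2}8-\frac{11}6-\frac23\ln2 .
\end{align}
Together these give Eq.\ (\ref{Req}).

For $\kappa\to\pm1$ the integrals are dominated by small $\epsilon=1-x$, where $\Delta\simeq2(\epsilon+1-|\kappa|)$ and
\begin{gather}
A_+-x^2A_-\simeq\tfrac7{12}\epsilon^2,\qquad A_+-A_-\simeq\tfrac14\epsilon^2,\qquad
B_\pm\simeq\tfrac14\epsilon,\nn
B_+-B_-\simeq\tfrac14\epsilon^2,\qquad x^2L(1/x)-L(x)\simeq(1-2L_1)\epsilon .
\end{gather}
For $\kappa\to1$ we find $J_0\simeq1/[2(1-\kappa)]$, $J_{\rm se}/J_0\to5/8$, and $J_{\rm ph}/J_0\to3/4-6L_1$. For $\kappa\to-1$, $J_0$ diverges logarithmically, $J_{\rm se}$ stays bounded, and $J_{\rm ph}/J_0\to3/8-3(1-2L_1)$. These limits give Table \ref{tab}.

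\section{Sign of the anisotropy}\label{appD}

Put $t=x^2$, $\psi=-\ln t$, and
\begin{equation}
\phi=\frac{\psi-(1-t)}{(1-t)^2}=\sum_{n\ge0}\frac{(1-t)^n}{n+2}.
\end{equation}
By Eq.\ (\ref{series}), the functions $\sigma/x^2$, $\sigma'/x$, $\tau/x$, and $L/x^2$ decrease on $(0,1]$, and $\ell(1/x)\ge x/3$. It follows that $x^2/6\le\sigma\le1/6$ and $\tau\le x/3$ there. With Eq.\ (\ref{inv}) we obtain
\begin{gather}
A_+\ge A_-\ge\frac{1-t}{12},\qquad B_+\le\frac\psi6,\qquad B_-\le\frac{1-t}6,\qquad
B_+-B_-\le\frac{(1-t)^2\phi}6,\nn
L(1/x)\ge L_1+\frac\psi6,\qquad L(x)\ge tL_1 .\label{bounds}
\end{gather}
Since $A_+\ge A_-$, dropping the second term of Eq.\ (\ref{Jse}) can only increase $R$. Thus $RJ_0\le\int_0^1G_\kappa\,dx/\Delta^2$, where
\begin{equation}
G_\kappa=-\frac{1+\kappa t}6+\frac{6(1+\kappa)t(A_+-tA_-)}{(1-t)^2}
+\frac{6t(B_++\kappa B_-)}{1-t}-6\left[tL(1/x)+\kappa L(x)\right].
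\end{equation}
This is an affine function of $\kappa$. It suffices to show that $G_1<0$ and $G_{-1}<0$ for $0<x<1$.

For $\kappa=1$ we use $A_+-tA_-=\psi/6-(1+t)A_-$, the bounds (\ref{bounds}), and $t\psi\le1-t$:
\begin{align}
G_1&\le-\frac{1+t}6+t(2\phi+1)+\frac{t^2\psi}{1-t}+t-12L_1t\nn
&\le-\frac16+2t\phi-\Big(4\ln2-\frac56\Big)t .
\end{align}
The function $t\phi=\frac12-\sum_{n\ge1}(1-t)^n/[(n+1)(n+2)]$ is concave, so it lies below its tangent at $t=1/9$. Its value there is $\frac9{64}\ln9-\frac18=0.18398\ldots$, and its slope is $\phi+(2t\phi-1)/(1-t)=0.9448\ldots$. Therefore $t\phi\le0.08+0.95\,t$. Since $4\ln2-5/6>1.9$ and $1/6>0.16$, we have $G_1<0$.

For $\kappa=-1$, let $K=L(1/x)-L(x)/x^2$, so that $K(1)=0$. Equation (\ref{series}) gives
\begin{equation}
-x^2K'=\ell(1/x)+\ell(x)-\frac{2L(x)}x
=\frac x3-\sum_{n\ge1}\Big(\frac{nc_n}{n+1}-c_{n+1}\Big)x^{2n+1}.
\end{equation}
Every coefficient in the sum is positive, because $(2n-1)/(2n+3)<n/(n+1)$. Hence $-xK'$ is at least its value $1-2L_1$ at $x=1$, and $6K\ge2(1-\ln2)\psi$. We also have $(1-t)\phi\le\psi-(1-t)/2$ from the series, and $t\psi\le x(1-t)$ from $u\le\sinh u$ with $u=\psi/2$. Thus
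\begin{align}
\frac{G_{-1}}{1-t}&\le-\frac16+t\phi-2(1-\ln2)\frac{t\psi}{1-t}\nn
&\le-\frac16-\frac{x^2}2+(2\ln2-1)x\le-\frac16+\frac{(2\ln2-1)^2}2<0 .
\end{align}
As $J_0>0$, this proves $R<0$ for every mass ratio.

\section{Scattering from the field of the cloud}\label{appE}

At $\lambda=0$ only the $s$ wave is scattered, and there is no bound state for $a^{-1}\le0$. The impurity changes the one-body density matrix by
\begin{equation}
\delta\rho(r,r')=\frac{N_F\Phi(r+r')}{rr'},\qquad
\Phi(s)=\int_0^1dk\,\sin\delta_k\sin(ks+\delta_k).
\end{equation}
The corresponding HF field is
\begin{equation}
U(\br,\br')=\delta(\br-\br')\int d^3r''\,V(\br-\br'')\,\delta\rho(r'',r'')-V(\br-\br')\,\delta\rho(r,r').
\end{equation}
To first order, $T=T_0+\delta T$ with $\delta T=\int d^3r\,d^3r'\,\varphi_{-\bk'}(\br)U(\br,\br')\varphi_{\bk}(\br')$. The scattering states on the Fermi surface are
\begin{equation}
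\varphi_{\bk}=e^{i\delta_F}\varphi_s(r)+3i\,j_1(r)\,\hat{\bk}\cdot\hat{\br}-5j_2(r)P_2(\hat{\bk}\cdot\hat{\br})+\cdots,\qquad
\varphi_s=\frac{\sin(r+\delta_F)}r .
\end{equation}
Symmetry gives $\langle\varphi_s|U|\varphi_s\rangle=0$. The average over both directions on the Fermi surface is then
\begin{equation}
\overline{(k_z-k_z')^2\,\delta T}=-\frac43e^{i\delta_F}U_{sd}-2U_{pp},
\end{equation}
where $U_{sd}=\langle j_2P_2(\cos\theta)|U|\varphi_s\rangle$ and $U_{pp}=\langle j_1\cos\theta|U|j_1\cos\theta\rangle$. By Eq.\ (\ref{gam}), the interference with $T_0$ changes $\gamma_z/\gamma_0$ by $(2U_{sd}+3\cos\delta_F\,U_{pp})/(\pi\sin\delta_F)$.

For a spherical function $f$, convolution with the DDI gives
\begin{equation}
(V*f)(\br)=vP_2(\cos\theta)\Big[f(r)-\frac3{r^3}\int_0^rf(r')\,r'^2dr'\Big].
\end{equation}
The $p$-wave component of $V*(f\cos\theta)$ is $\frac25vf\cos\theta$, as follows in Fourier space from $P_1P_2=\frac25P_1+\frac35P_3$. The local parts of the Hartree and Fock terms cancel in both matrix elements. What remains is $U_{sd}=\frac{12\pi}5\lambda I_{sd}$ and $U_{pp}=-\frac{8\pi}5\lambda I_{pp}$, with
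\begin{align}
I_{sd}&=\int_0^\infty dr\,\frac{j_2(r)}{r^2}\int_0^rdr'\left[\Phi(r+r')\sin(r'+\delta_F)-\Phi(2r')\sin(r+\delta_F)\right],\nn
I_{pp}&=\int_0^\infty dr\,\frac{j_1(r)^2}r\int_0^rdr'\,\Phi(2r').
\end{align}
Consequently,
\begin{equation}
Q=\frac34+\frac{12}{\sin\delta_F}\left(I_{sd}-\cos\delta_F\,I_{pp}\right).\label{QI}
\end{equation}
The integrals converge absolutely, so the $k$ integral in $\Phi$ may be done last.

Write $I_{sd}=\int_0^1dk\,\sin\delta_k\int_0^\infty dr\,r^{-2}j_2(r)C_k(r)$ and $\delta_\pm=\delta_k\pm\delta_F$. The $r'$ integral gives
\begin{align}
C_k={}&\frac{1-k}{4k(1+k)}\sin[(2k+1)r+\delta_+]-\frac{1+k}{4k(1-k)}\sin[(2k-1)r+\delta_-]\nn
&+\frac{\sin(kr+\delta_+)}{2(1+k)}+\frac{\sin(kr+\delta_-)}{2(1-k)}-\frac{\cos\delta_k}{2k}\sin(r+\delta_F).
\end{align}
From $r^{-2}j_2=\frac1{16}\int_{-1}^1(1-x^2)^2\cos(rx)\,dx$ we have
\begin{align}
\int_0^\infty dr\,\frac{j_2}{r^2}\sin(ur+\vartheta)={}&\left[\frac{(1-u^2)^2}8\Lambda(u)+\frac{5u-3u^3}{24}\right]\cos\vartheta\nn
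&+\frac\pi{16}(1-u^2)^2\,\theta(1-|u|)\sin\vartheta .
\end{align}
The polynomial terms add up to $[5C_k'(0)+3C_k'''(0)]/24$. Here $C_k'(0)=0$ and $C_k'''(0)=\sin\delta_k\sin\delta_F\,(2-3k^2-b^2)$. Collecting all terms, with $\mathcal L=\ln[(1-k^2)/k^2]$ and $\Lambda=\Lambda(k)$, we find
\begin{align}
\frac{I_{sd}}{\sin\delta_F}=\int_0^1dk\,\sin^2\delta_k\bigg\{&\frac{2-3k^2-3k(1-k^2)\Lambda}8+\frac{\pi b}4(1-k)(1-k^2)\nn
&+b^2\Big[\frac{1-k^2}4\mathcal L+\frac{1-k^2}{8k}\Lambda-\frac18\Big]\bigg\}.\label{Isd}
\end{align}

For $I_{pp}$, the $r'$ integral gives $[\cos\delta_k(1-\cos2kr)+\sin\delta_k\sin2kr]/2k$. We use $j_1^2=r^{-1}\int_0^1(1-2x^2)\sin(2xr)\,dx$ together with
\begin{align}
\int_0^\infty\frac{dr}{r^2}\sin2xr\,\sin2kr&=\pi\min(x,k),\nn
\int_0^\infty\frac{dr}{r^2}\sin2xr\,(1-\cos2kr)&=(x+k)\ln(x+k)+(x-k)\ln|x-k|-2x\ln x .
\end{align}
Integration against $1-2x^2$ turns these into $\pi(k/3-k^2/2+k^4/6)$ and $(k^2/2-k^4/6)\mathcal L+2k\Lambda/3-k^2/6$, respectively. Hence
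\begin{equation}
\cot\delta_F\,I_{pp}=\int_0^1dk\,\sin^2\delta_k\bigg\{\pi b\Big(\frac16-\frac k4+\frac{k^3}{12}\Big)
+b^2\Big[\frac{3-k^2}{12}\mathcal L+\frac\Lambda{3k}-\frac1{12}\Big]\bigg\}.\label{Ipp}
\end{equation}
Substituting Eqs.\ (\ref{Isd}) and (\ref{Ipp}) into Eq.\ (\ref{QI}), with $\sin^2\delta_k=k^2/(k^2+b^2)$, gives Eq.\ (\ref{Q}). The limits (\ref{Qlim}) follow from the integrals of Appendix \ref{appC} and $\int_0^1k^4\mathcal L\,dk=\frac25\ln2-\frac8{15}$.

\begin{thebibliography}{99}
\bibitem{LP} L. D. Landau and S. I. Pekar, Zh. Eksp. Teor. Fiz. {\bf 18}, 419 (1948).
\bibitem{Schirotzek} A. Schirotzek, C.-H. Wu, A. Sommer, and M. W. Zwierlein, Phys. Rev. Lett. {\bf 102}, 230402 (2009).
\bibitem{Kohstall} C. Kohstall {\it et al.}, Nature {\bf 485}, 615 (2012).
\bibitem{Hennebichler} J. Hennebichler {\it et al.}, ``The moving Fermi polaron,'' arXiv:2606.21567.
\bibitem{Chevy} F. Chevy, Phys. Rev. A {\bf 74}, 063628 (2006).
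\bibitem{Bishop} R. F. Bishop, Ann. Phys. (N.Y.) {\bf 78}, 391 (1973).
\bibitem{TC} C. Trefzger and Y. Castin, EPL {\bf 104}, 50005 (2013); arXiv:1307.6326.
\bibitem{Miyakawa} T. Miyakawa, T. Sogo, and H. Pu, Phys. Rev. A {\bf 77}, 061603(R) (2008).
\bibitem{Aikawa} K. Aikawa {\it et al.}, Science {\bf 345}, 1484 (2014).
\bibitem{Biswas} S. Biswas {\it et al.}, ``Controlled symmetry breaking of the Fermi surface in ultracold polar molecules,'' arXiv:2602.22447.
\bibitem{Chan} C.-K. Chan, C. Wu, W.-C. Lee, and S. Das Sarma, Phys. Rev. A {\bf 81}, 023602 (2010).
\bibitem{Ronen} S. Ronen and J. L. Bohn, Phys. Rev. A {\bf 81}, 033601 (2010).
\bibitem{Nishimura} K. Nishimura, E. Nakano, K. Iida, H. Tajima, T. Miyakawa, and H. Yabu, Phys. Rev. A {\bf 103}, 033324 (2021); arXiv:2010.15558.
\bibitem{Nakano} E. Nakano {\it et al.}, ``Two-body problem of impurity atoms in dipolar Fermi gas,'' arXiv:2404.14866.
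\bibitem{Dizer} E. Dizer, X. Chen, R. Schmidt, and A. Christianen, ``Static dipolar impurity in a Fermi gas,'' arXiv:2610.40460.
\bibitem{Kain} B. Kain and H. Y. Ling, Phys. Rev. A {\bf 89}, 023612 (2014).
\bibitem{Ardila} L. A. Pe\~na Ardila and T. Pohl, J. Phys. B {\bf 52}, 015004 (2019).
\bibitem{Volosniev} A. G. Volosniev, G. Bighin, L. Santos, and L. A. Pe\~na Ardila, ``Non-equilibrium dynamics of dipolar polarons,'' arXiv:2305.17969.
\bibitem{Holas} A. Holas, P. K. Aravind, and K. S. Singwi, Phys. Rev. B {\bf 20}, 4912 (1979).
\bibitem{LLP} T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. {\bf 90}, 297 (1953).
\bibitem{Krieg} J. Krieg, P. Lange, L. Bartosch, and P. Kopietz, Phys. Rev. A {\bf 91}, 023612 (2015).
\bibitem{Agliano} E. G. d'Agliano, P. Kumar, W. Schaich, and H. Suhl, Phys. Rev. B {\bf 11}, 2122 (1975).
\bibitem{Bonig} L. B\"onig and K. Sch\"onhammer, Phys. Rev. B {\bf 39}, 7413 (1989).
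\end{thebibliography}

\end{document}
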